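\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
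\title{Perfect rings as principal quotients\\ of almost perfect domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently proved that every commutative perfect ring $B$ is a
quotient $D/I$ of an almost perfect domain. We show that $I$ can be taken
principal if $B$ contains a field and $|B|\le|k|^{\aleph_0}$ for each
residue field $k$ of $B$. Neither hypothesis can be dropped, even for
local rings. Above the cardinal bound there are counterexamples over
every field. In characteristic $p^n$, $n\ge2$, there is a countable local
perfect ring for which $I$ is never finitely generated, and, for odd $p$,
a finite local ring for which $I$ is never principal. For arbitrary $B$
we give a short proof of Zhang's theorem in which $D$ has the least
possible cardinality and a purely transcendental fraction field. We also
characterize the Artinian rings that admit a principal or a finitely
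generated kernel.
\end{abstract}

\section{Introduction}

Rings are commutative and unital, and the axiom of choice is used freely.

Bass \cite{Bass} showed that the perfect rings are the finite products of
local rings with $T$-nilpotent maximal ideals. Following Bazzoni and
Salce \cite{BS}, a domain is \emph{almost perfect} (an APD) if its
quotients by nonzero ideals are perfect. Salce \cite{Salce} asked whether
every perfect ring $B$ is such a quotient. Zhang \cite{Zhang} proved that
it is, with a one-dimensional domain $D$ of characteristic zero that has
as many maximal ideals as $B$.

That theorem does not control the kernel of $D\to B$. Zhang and Qi
\cite{ZQ} point this out and treat reduced $B$: a finite product of
fields $k_i$ is a principal quotient of a semilocal PID exactly when the
cardinals $|k_i|^{\aleph_0}$ coincide. A local Artinian ring $B$
containing a field is also a principal quotient of an APD, as one sees by
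applying Lech's theorem on completions of domains \cite{Lech} to
$B[[t]]$. This leaves the general problem.
\begin{center}
\textbf{Question.} Which perfect rings have the form $D/gD$, with $D$ an
APD and $g\ne0$?
\end{center}

Call a perfect ring $B$ \emph{small} if $|B|\le|k|^{\aleph_0}$ for every
residue field $k$ of $B$. Every perfect ring of cardinality at most
$2^{\aleph_0}$ is small. Our first theorem contains Zhang's in part~(a)
and gives a principal kernel in part~(c).

\begin{theorem}\label{thm:main}
Let $B$ be a nonzero perfect ring with $r$ maximal ideals, and put
$\kappa=\max\{|B|,\aleph_0\}$. There are a one-dimensional APD $D$ with
$r$ maximal ideals, an ideal $I$ and an element $0\ne g\in I\cap\Jac(D)$
such that
\[
D/I\cong B,\qquad |D|=\kappa,
\]
and $\Frac(D)=D[1/g]$ is purely transcendental over its prime field. Any
one of the following can be required in addition:
\begin{enumerate}[(a)]
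\item $\chr D=0$;
\item $I^2=gI$, if $B$ contains a field;
\item $I=gD$, if $B$ contains a field and is small;
\item $D$ is Noetherian and $\chr D=0$, if $B$ is Artinian and small.
\end{enumerate}
\end{theorem}

The second theorem shows that both hypotheses of (c) are needed and that
the cardinal bound is exact.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $k$ be a field and $\kappa>|k|^{\aleph_0}$. There is a local
$k$-algebra $(B,\mm,k)$ with $\mm^3=0$ and $|B|=\kappa$ that is not a
principal quotient of any one-dimensional domain.
\item Let $p$ be a prime and $n\ge2$. There is a countable local perfect
ring $B$ of characteristic $p^n$ with the following property. If
$B\cong D/I$ for a one-dimensional domain $D$, then $I$ is not finitely
generated, and $I^2\ne gI$ for all $g\in I$.
\item Let $p$ be an odd prime and $n\ge2$. There is a finite local ring
of characteristic $p^n$ that is not a principal quotient of any
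one-dimensional domain, nor of any Noetherian domain.
\end{enumerate}
\end{theorem}

Here is the idea of Theorem~\ref{thm:main}. We first solve the problem in
a ring $T$ that may have many nilpotents, for instance $T=B[[h]]$. We
then find a subfield $K$ of $T[1/h]$ that meets every residue class of
$T/hT$, and take $D=K\cap T$. Algebraically independent lifts are used in
this way for Noetherian rings in \cite{Lech,Heitmann}, and for products
of fields in \cite{ZQ}. In mixed characteristic we build $T$ from a
monomial cover of $B$, an idea taken from \cite{Zhang}. Since $T$ need
not be a domain, the divided elements and normal forms of that paper are
not needed.

For Theorem~\ref{thm:sharp}(a) and (c) we view $D$ as a deformation of
$D/gD$. Jelisiejew \cite{Jel} used graded algebras with trivial negative
tangents to find finite algebras that do not lift to characteristic zero.
His theorem does not apply directly, because $D$ is not given as a flat
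algebra over a DVR with fibre $B$. We prove that trivial negative
tangents force $D$ to embed in a DVR with uniformizer $g$, with no base
ring or finite generation assumed. We then use his algebras, together
with Vakil's non-liftable curves \cite{Vakil}. Part (b) adapts examples
and a computation of Langer \cite{Langer}, which go back to Koblitz.

Section~2 collects standard facts. Sections~3 and 4 prove
Theorem~\ref{thm:main}, and Sections~5 and 6 prove
Theorem~\ref{thm:sharp}. Section~7 treats Artinian rings and states what
remains open.

\section{Perfect rings and nil extensions}

\begin{definition}
A subset of a ring is \emph{$T$-nilpotent} if each sequence of its
elements has an initial segment with product zero.
\end{definition}

\begin{theorem}[Bass {\cite[Theorem P]{Bass}}]\label{thm:bass}
A ring $A$ is perfect if and only if it is semilocal and $\Jac(A)$ is
$T$-nilpotent. It is then a finite product of local perfect rings.
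\end{theorem}

Thus quotients of perfect rings are perfect. We need two more facts; see
also \cite[Section 2]{Zhang}.

\begin{lemma}\label{lem:nil}
\begin{enumerate}[(a)]
\item A $T$-nilpotent set generates a $T$-nilpotent ideal.
\item If $N$ is a $T$-nilpotent ideal of $A$ and $A/N$ is perfect, then
$A$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f_j$ be a linear combination of a finite subset $X_j$ of the
given set, and suppose that $f_1\cdots f_m\ne0$ for all $m$. For each $m$
there are $x_j\in X_j$ with $x_1\cdots x_m\ne0$. K\"onig's lemma gives
one sequence that works for all $m$, a contradiction.

(b) Since $N$ is nil, $A$ is semilocal. A sequence in $\Jac(A)$ can be
cut into consecutive blocks whose products lie in $N$. Some initial
product of these blocks is zero.
\end{proof}

\begin{lemma}\label{lem:sep}
If $g$ is a nonunit of a one-dimensional or Noetherian domain $D$, then
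$\bigcap_ng^nD=0$.
\end{lemma}
\begin{proof}
The Noetherian case is Krull's intersection theorem. In dimension one,
localize at a maximal ideal $\nn\ni g$. If $a\ne0$ lay in the
intersection, then $0\ne g^m\in aD_\nn\subseteq g^{m+1}D_\nn$ for some
$m$, and $g$ would be a unit of $D_\nn$.
\end{proof}

\section{Dense subfields}

\begin{proposition}\label{prop:dense}
Let $T$ be a ring and $h\in\Jac(T)$ a nonzerodivisor such that $T/hT$ is
nonzero and perfect. Let $\kappa\ge|T/hT|$ be an infinite cardinal.
Suppose that $T[1/h]$ is semilocal, that it contains a prime field $F$,
and that its residue fields have transcendence degree at least $\kappa$
over $F$. Then there are a subring $D\subseteq T$ and $g\in D$ such that:
\begin{enumerate}[(i)]
\item $gT=hT$, and $D/gD\to T/hT$ is an isomorphism;
\item $K=D[1/g]$ is a purely transcendental field extension of $F$,
$D=K\cap T$, and $|D|=\kappa$;
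\item $g\in\Jac(D)$, and $D$ is a one-dimensional APD with as many
maximal ideals as $T/hT$;
\item $D$ is Noetherian if $T/hT$ is Artinian.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L_1,\ldots,L_s$ be the residue fields of $T[1/h]$. Choose a family
$(t_\alpha)_{\alpha<\kappa}$ in $T$ that meets every class modulo $hT$,
with $t_0=h$. We construct elements $x_\alpha\in t_\alpha+h^2T$ whose
images are algebraically independent over $F$ in every $L_j$.

At stage $\alpha$, let $E_j$ be the algebraic closure in $L_j$ of the
field generated by $h$, $t_\alpha$ and the earlier $x_\beta$. Its
transcendence degree is less than $\kappa$. As $T$ generates the field
$L_j$, some element of $T$ has image outside $E_j$.

One element can be made to work for all $j$. Suppose that $z$ works for
$1,\ldots,j-1$ and $z'$ works for $j$. Fix $i\le j$. If $z+z'^m$ had
image in $E_i$ for two exponents $m\ge1$, then $z'$ would be algebraic
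over $E_i$. Both $z'$ and $z$ would then have image in $E_i$, which is
false. Hence $z+z'^m$ works for $1,\ldots,j$ when $m$ is large. With $z$
working for all $j$, put $x_\alpha=t_\alpha+h^2z$. Its image lies in no
$E_j$, as required.

A nonzero polynomial over $F$ in the $x_\alpha$ lies in no maximal ideal
of $T[1/h]$, so it is a unit. Thus $T[1/h]$ contains the rational
function field $K=F(x_\alpha\mid\alpha<\kappa)$. Put
\[
D=K\cap T,\qquad g=x_0\in h(1+hT).
\]
Then $gT=hT$, $D\cap hT=gD$ and $K=D[1/g]$. The ring $D$ contains all
$x_\alpha$, so it maps onto $T/hT$. This proves (i) and (ii).

For $d\in D$, the element $1+gd$ is a unit of $T$ and of $K$, hence of
$D$. So $g\in\Jac(D)$. Since $D[1/g]$ is a field, every nonzero ideal of
$D$ contains a power $g^m$. The ring $D/g^mD$ is perfect by
Lemma~\ref{lem:nil}(b), and it has finite length if $T/hT$ does. This
gives (iii) and (iv).
\end{proof}

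\section{Monomial covers and the realization theorem}

The next lemma combines the monomial covers of \cite{Zhang} with the
usual construction of a flat local extension with a given residue field
\cite[Chapter 0, (10.3.1)]{EGA}.

\begin{lemma}\label{lem:cover}
Let $(B,\mm,k)$ be a local perfect ring with $\chr k=p>0$. Then $B$ is a
quotient of a local ring $R$ such that $|R|\le\max\{|B|,\aleph_0\}$, $p$
is a nonzerodivisor on $R$, and $R/N$ is a DVR with uniformizer $p$ for
some $T$-nilpotent ideal $N$.
\end{lemma}
\begin{proof}
Map $\ZZ_{(p)}[t_b\mid b\in\mm]$ to $B$ by $t_b\mapsto b$. Let $R_0$ be
its quotient by the monomials in the $t_b$ that vanish in $B$. This ring
is free over $\ZZ_{(p)}$. The $t_b$ form a $T$-nilpotent subset of $R_0$,
so $R_0$ is local with maximal ideal $\mm_0=(p,t_b\mid b\in\mm)$.

Well-order $B$. We build a chain of local rings $R_\alpha$, flat over
$R_0$ and with maximal ideals $\mm_0R_\alpha$, together with compatible
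local maps $R_\alpha\to B$. Let $u$ be the next element of $B$, and let
$k_\alpha\subseteq k$ be the residue field of $R_\alpha$.
\begin{itemize}
\item If $\bar u$ is transcendental over $k_\alpha$, let $R_{\alpha+1}$
be the localization of $R_\alpha[X]$ at $\mm_0R_\alpha[X]$.
\item Otherwise lift the minimal polynomial of $\bar u$ to a monic
$f\in R_\alpha[X]$. Then $b=f(u)$ lies in $\mm$, and we put
$R_{\alpha+1}=R_\alpha[X]/(f-t_b)$.
\end{itemize}
In both cases $R_{\alpha+1}$ is local and flat over $R_\alpha$, we have
$R_{\alpha+1}/\mm_0R_{\alpha+1}=k_\alpha(\bar u)$, and $X\mapsto u$
defines a local map to $B$. Take unions at limit stages, and let $R$ be
the final ring. It maps onto $B$, is flat over $\ZZ_{(p)}$, and satisfies
the cardinal bound.

The ideal $N=(t_b)R$ is $T$-nilpotent by Lemma~\ref{lem:nil}(a). Each
$C_\alpha=R_\alpha/(t_b)R_\alpha$ is flat over $C_0=\ZZ_{(p)}$ and local
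with maximal ideal $(p)$. If $C_\alpha$ is a DVR, then $C_{\alpha+1}$ is
Noetherian and hence a DVR. At a limit stage every nonzero element is a
unit times a power of $p$. So $R/N$ is a DVR with uniformizer $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $B=\prod_{i=1}^rB_i$ with $(B_i,\mm_i,k_i)$ local. In each case we
give a pair $(T,h)$ satisfying Proposition~\ref{prop:dense}, such that
$T/hT$ has $r$ maximal ideals and maps onto $B$. We then let $I$ be the
kernel of $D\to T/hT\to B$.

\smallskip\noindent\emph{Part (c).}
Take $T=B[[h]]$, so that $T[1/h]=\prod_iB_i((h))$. Suppose that
$f\in B_i((h))$ has nonzero image in $k_i((h))$. Then $f$ is the sum of a
Laurent polynomial with nilpotent coefficients and of $h^j$ times a unit
of $B_i[[h]]$. Hence $f$ is a unit, and $B_i((h))$ is local with residue
field $k_i((h))$. This field has the uncountable cardinality
$|k_i|^{\aleph_0}\ge\kappa$, which is therefore its transcendence degree
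over the prime field. The proposition gives $D/gD\cong B$.

\smallskip\noindent\emph{Parts (a) and (b).}
For each $i$ we choose a local ring $R_i$ with $|R_i|\le\kappa$, a
$T$-nilpotent ideal $N_i$ such that $C_i=R_i/N_i$ is a DVR, and a
nonzerodivisor $h_i$ such that $R_i/h_iR_i$ maps onto $B_i$. In part (b),
and in part (a) when $\chr k_i=0$, take
\[
R_i=B_i[h_i]_{(\mm_i,h_i)},\qquad N_i=\mm_iR_i,
\]
with $h_i$ an indeterminate. In part (a) with $\chr k_i>0$, use
Lemma~\ref{lem:cover} and let $h_i$ be the integer $\chr B_i$. In all
cases $R_i/h_iR_i$ is perfect by Lemma~\ref{lem:nil}(b).

Let $Y$ be a set of $\kappa$ indeterminates. Let $S_i$ be the
localization of $R_i[Y]$ at the extension of the maximal ideal of $R_i$.
It is faithfully flat over $R_i$. Put
\[
R=\prod_iR_i,\qquad S=\prod_iS_i,\qquad h=(h_i)_i,\qquad T=R+hS.
\]
The element $h$ is a nonzerodivisor on $S$. It lies in $\Jac(T)$, because
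$1+hS$ is a group of units contained in $T$. We have $T/hS=R/hR$ and
$(hS)^2\subseteq hT$. So $T/hT$ is perfect, has $r$ maximal ideals and
maps onto $B$. Also $|T|=\kappa$.

Next, $T[1/h]=\prod_iS_i[1/h_i]$. The quotient of $S_i[1/h_i]$ by the nil
ideal generated by $N_i$ is the field $\Frac(C_i)(Y)$. In part (a) these
fields have characteristic zero, so $\QQ\subseteq T[1/h]$. In part (b),
$T$ contains the prime field of $B$. Thus the proposition applies, and
(a) follows.

In part (b) we have $T/hS=B$, so $I=D\cap hS$. For $a,b\in I$ the element
$ab/g$ lies in $K\cap hS=I$. Hence $I^2=gI$.

\smallskip\noindent\emph{Part (d).}
By Cohen's structure theorem \cite[\S29]{Mat}, $B_i$ is a quotient of
\[
T_i=C_i[t_1,\ldots,t_e]/(t_1,\ldots,t_e)^c
\]
for some $e,c$ and a complete DVR $C_i$ of characteristic zero with
residue field $k_i$. When $\chr k_i=0$ we take $C_i=k_i[[\pi]]$ and send
$\pi$ to zero. Let $h_i$ be a positive power of a uniformizer that
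vanishes in $B_i$, and put $T=\prod T_i$ and $h=(h_i)_i$. Then $T/hT$ is
Artinian of cardinality at most $\kappa$. The residue fields of $T[1/h]$
are the fields $\Frac(C_i)$, of cardinality $|k_i|^{\aleph_0}\ge\kappa$.
Apply the proposition once more.
\end{proof}

\section{Deformations and filtrations}

Let $(B,\mm,k)$ be a local ring with $\mm$ nilpotent. Fix generators
$b_\lambda$ of $\mm$ and positive integer weights $w_\lambda$, taking
finitely many values. Let $F^jB$ be the ideal generated by the monomials
in the $b_\lambda$ of weight at least $j$; it equals $B$ for $j\le0$. The
associated graded ring has a presentation
\[
G=\gr B=k[X_\lambda]/\fa,\qquad \deg X_\lambda=w_\lambda.
\]

\begin{definition}[cf.\ \cite{Jel}]
The algebra $G$ has \emph{trivial negative tangents} if every homogeneous
$k[X]$-linear map $\fa\to G$ of negative degree is the restriction of a
$k$-derivation $k[X]\to G$.
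\end{definition}

The following result plays the role of the Bia\l ynicki-Birula
decomposition in \cite{Jel}.

\begin{proposition}\label{prop:rigid}
Suppose that $G$ has trivial negative tangents. Let $D$ be a domain with
$D/gD\cong B$, where $g\ne0$ and $\bigcap_ng^nD=0$. Then $D$ embeds in a
DVR $V$ with uniformizer $g$ and residue field $k$. Moreover, there is a
torsion-free graded $V$-algebra $\mathcal G$ with
$\mathcal G/g\mathcal G\cong G$. If $B$ has finite length, $\mathcal G$
is finite over $V$.
\end{proposition}
\begin{proof}
Let $T\supseteq D$ be the $g$-adic completion. Then $g$ is a
nonzerodivisor on $T$ and $T/gT=B$. Write $\bar t$ for the image of
$t\in T$ in $B$. Given lifts $x_\lambda\in T$ of the $b_\lambda$, let
$F^j\subseteq T$ be generated by their monomials of weight at least $j$,
and put
\[
E_i^j=\{\bar t: g^it\in F^j+g^{i+1}T\}\supseteq F^jB.
\]
Call the family $x$ \emph{$n$-strict} if $E_i^j=F^jB$ for all $i<n$ and
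all $j$. This depends only on $x$ modulo $g^n$, and every family is
$1$-strict. For an $n$-strict family, removing one power of $g$ at a time
gives
\begin{equation}\label{eq:strict}
F^j\cap gT\subseteq gF^j+g^nT.
\end{equation}
We show that an $n$-strict family is congruent modulo $g^n$ to an
$(n+1)$-strict one.

Since $\mm$ is nilpotent and the weights are bounded,
$F^j\subseteq g^{n+1}T$ for large $j$. So there is a least $\delta\ge0$
with $E_n^j\subseteq F^{j-\delta}B$ for all $j$. If $\delta=0$, the
family is $(n+1)$-strict. Assume $\delta>0$; it suffices to lower
$\delta$.

\smallskip\noindent\emph{Step 1: a negative tangent.}
Let $f\in\fa$ be homogeneous of degree $j$, and let $\tilde f\in T[X]$ be
a homogeneous lift. Then $\tilde f(x)\in F^j\cap(F^{j+1}+gT)$. By
\eqref{eq:strict} there is $t\in T$ with
\begin{equation}\label{eq:psi}
\tilde f(x)\in g^nt+F^{j+1}+gF^j+g^{n+1}T.
\end{equation}
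Any such $t$ has $\bar t\in E_n^j\subseteq F^{j-\delta}B$. Let $\psi(f)$
be the class of $\bar t$ in $G_{j-\delta}$.

Changing the lift alters $\tilde f(x)$ by an element of $F^{j+1}+gF^j$.
So to see that $\psi$ is well defined, suppose that
\[
g^nt=a+gb+g^{n+1}c,\qquad a\in F^{j+1},\quad b\in F^j.
\]
We must show that $\bar t\in F^{j+1-\delta}B$. By \eqref{eq:strict},
$a=ga'+g^nt'$ with $a'\in F^{j+1}$. Then
$\bar t'\in E_n^{j+1}\subseteq F^{j+1-\delta}B$. Also
$g^{n-1}(t-t')\in F^j+g^nT$, so
$\bar t-\bar t'\in F^jB\subseteq F^{j+1-\delta}B$, as required.
Multiplying \eqref{eq:psi} by homogeneous polynomials in $x$ shows that
$\psi:\fa\to G$ is $k[X]$-linear. It has degree $-\delta$.

\smallskip\noindent\emph{Step 2: correcting the lifts.}
By hypothesis $\psi$ is the restriction of a derivation $\theta$, which
we may take homogeneous of degree $-\delta$. Choose
$c_\lambda\in F^{w_\lambda-\delta}$ representing $\theta(X_\lambda)$, and
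put $x'_\lambda=x_\lambda-g^nc_\lambda$.

Let $\bar t$ lie in the ideal $E_n^j$ formed with $x'$. Then
$g^nt\equiv H(x')$ modulo $g^{n+1}$, for some $H\in T[X]$ whose monomials
have weight at least $j$. Taylor's formula gives
\[
H(x)\equiv g^n(t+u)\pmod{g^{n+1}},\qquad
u=\sum_\lambda c_\lambda\frac{\partial H}{\partial X_\lambda}(x)
\in F^{j-\delta}.
\]
Since $H(x)\in gT$, the weight-$j$ part of $H$ reduces to an element
$f\in\fa$. By \eqref{eq:psi}, $\bar t+\bar u$ represents $\psi(f)$ in
$G_{j-\delta}$. But $\bar u$ represents $\theta(f)=\psi(f)$. Hence
$\bar t\in F^{j+1-\delta}B$, and $\delta$ has been lowered.

\smallskip\noindent\emph{Step 3: the limit.}
By completeness we obtain a family that is $n$-strict for every $n$. Let
$\widehat F^j=\bigcap_n(F^j+g^nT)$. These ideals form a multiplicative
filtration. By \eqref{eq:strict}, $g$ is a nonzerodivisor on
$T/\widehat F^j$, so
\[
\widehat F^j/g\widehat F^j\cong F^jB.
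\]
For large $j$ this gives $\widehat F^j=g\widehat F^j$, and hence
$\widehat F^j=0$. Thus $\widehat F^1$ is nilpotent, and it meets the
domain $D$ in zero.

The ring $V=T/\widehat F^1$ is $g$-adically separated, $g$ is a
nonzerodivisor on it, and $V/gV=k$. So $V$ is a DVR with uniformizer $g$,
and it contains $D$. Take
$\mathcal G=\bigoplus_j\widehat F^j/\widehat F^{j+1}$. If $B$ has finite
length, then $T$ is Noetherian and $\mathcal G$ is finite over $V$.
\end{proof}

\section{Obstructions to principal kernels}

\subsection{Large algebras over a field}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take variables $x_{\lambda i},y_{\lambda i}$ of weight one, for
$\lambda<\kappa$ and $i=1,2,3$. Let $X$ and $Y$ be the spans of the two
sets of variables, and put $Q_\lambda=\sum_ix_{\lambda i}y_{\lambda i}$.
Define
\[
B=k[x,y]/\bigl((x)^2+(y)^2+(Q_\lambda)_\lambda\bigr)
=k\oplus X\oplus Y\oplus(X\otimes Y)/\langle Q_\lambda\rangle_\lambda.
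\]
Then $\mm^3=0$, $|B|=\kappa$ and $\gr B=B$. We check that $B$ has trivial
negative tangents.

A negative tangent $\psi$ is a finite sum of tangents homogeneous for the
bigrading by $x$-degree and $y$-degree. By symmetry we need only consider
the bidegrees $(-2,0)$, $(-2,1)$, $(-1,-1)$ and $(-1,0)$. In each of them
$\psi$ kills $(y)^2$. Below, $x,x',x''$ denote variables in $X$.

In the first two bidegrees $\psi(Q_\lambda)=0$, and we use
$x''\psi(xx')=x'\psi(xx'')$ with $x'\ne x''$. In bidegree $(-2,0)$ this
gives $\psi(xx')=0$ at once. In bidegree $(-2,1)$ it says that
$x''\otimes\psi(xx')-x'\otimes\psi(xx'')$ is a combination of the
$Q_\lambda$. A nonzero combination has tensor rank at least three, so
again $\psi(xx')=0$.

In the other two bidegrees we use
\begin{equation}\label{eq:xQ}
x\,\psi(Q_\lambda)=\sum_i\psi(xx_{\lambda i})\,y_{\lambda i}.
\end{equation}
In bidegree $(-1,-1)$ we have $\psi(xx')=0$, so $\psi(Q_\lambda)=0$.

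In bidegree $(-1,0)$, subtract the derivation that kills $Y$ and sends
$x_{\lambda i}$ to the coefficient of $y_{\lambda i}$ in
$\psi(Q_\lambda)$. Now $\psi(Q_\lambda)\in Y$ involves no
$y_{\lambda i}$. In $X\otimes Y$, the right side of \eqref{eq:xQ} minus
the left side is a sum $\sum_\mu e_\mu Q_\mu$. For $\mu\ne\lambda$, its
part involving the $y_{\mu i}$ has rank at most one, and so vanishes.
Hence $\psi(Q_\lambda)=0$ and
$\psi(xx_{\lambda i})=e_\lambda x_{\lambda i}$, where $e_\lambda$ depends
on $x$ but not on $i$. For $x\ne x'$ we get $\psi(xx')\in kx\cap kx'=0$.
Choosing $i$ with $x_{\lambda i}\ne x$ gives $e_\lambda=0$. Thus
$\psi=0$.

Suppose that $B\cong D/gD$ with $D$ a one-dimensional domain. By
Lemma~\ref{lem:sep} and Proposition~\ref{prop:rigid}, $D$ embeds in a DVR
with residue field $k$. Such a DVR has at most $|k|^{\aleph_0}$ elements,
whereas $|D|\ge\kappa$.
\end{proof}

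\subsection{A countable ring with no finitely generated kernel}

The algebras $A_q$ below and the use of $q$-th powers come from
\cite[Sections 3 and 4]{Langer}, where they obstruct flat liftings over
rings of bounded ramification.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
For each power $q>1$ of $p$, take variables $x_i,y_i,z_i$ with
$1\le i\le q$. Let $x,y,z$ be the products of the $x_i$, of the $y_i$ and
of the $z_i$. Put
\[
A'_q=\FF_p[x_i,y_i,z_i]/(x_i^q,y_i^q,z_i^q),\qquad A_q=A'_q/(x+y+z),
\]
and let $\omega_q(x,y)=\bigl((x+y)^q-x^q-y^q\bigr)/p\in\ZZ[x,y]$.

We claim that $\omega_q(x,y)\ne0$ in $A_q$. The monomials in $x,y,z$ span
a subring $\FF_p[x,y,z]/(x^q,y^q,z^q)$ of $A'_q$. The remaining monomials
span a complement that is a module over this subring. Therefore $A_q$
contains
\[
\FF_p[x,y,z]/(x^q,y^q,z^q,x+y+z)=\FF_p[x,y]/(x^q,y^q).
\]
The coefficient of $x^{q/p}y^{q-q/p}$ in $\omega_q$ is
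$\binom q{q/p}/p$, which is prime to $p$. This proves the claim.

Let $\mm_q$ be the maximal ideal of $A_q$, and let
\[
B=\ZZ/p^n\ZZ\oplus\bigoplus_q\mm_q,
\]
with $\mm_q\mm_{q'}=0$ for $q\ne q'$. Every element of $\bigoplus\mm_q$
lies in a nilpotent ideal, so this sum is $T$-nilpotent. Thus $B$ is a
countable local perfect ring of characteristic $p^n$.

Let $B\cong D/I$ with $D$ a one-dimensional domain. Suppose that $I$ is
finitely generated, or that $I^2=gI$ with $g\in I$. Since $n\ge2$, we
have $\chr D=0$. After localizing at the maximal ideal containing $I$,
every element of $I$ has a power in $pD$. In either case it follows that
$I^q\subseteq pI$ for large $q$.

Fix such a $q$, and lift the variables of $A_q$ to $D$. Then
$x^q,y^q,z^q\in I^q$ and $\varepsilon=x+y+z\in I$. By the binomial
theorem, $(\varepsilon-z)^q\in\varepsilon^q+(-z)^q+pI$. Hence
\[
p\,\omega_q(x,y)=(\varepsilon-z)^q-x^q-y^q\in I^q+pI=pI.
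\]
Cancelling $p$ gives $\omega_q(x,y)\in I$, contrary to the claim.
\end{proof}

\subsection{A finite ring with no principal kernel}

Fix an odd prime $p$ and $n\ge2$. Vakil \cite[Theorem 1.1]{Vakil} proved
that every singularity of finite type over $\ZZ$ occurs, up to smooth
equivalence, on a Hilbert scheme of curves in projective space. Applied
to $\Spec\FF_p$, this gives a nonempty open subscheme of such a Hilbert
scheme on which $p=0$. A closed point of it gives a finite field $k$ of
characteristic $p$ and a closed subscheme $Z\subseteq\PP^{m-1}_k$ with
the following property.
\begin{quote}
$(*)$ If $V$ is a DVR of characteristic zero with residue field $k$, then
$Z$ is not the special fibre of a $V$-flat closed subscheme of
$\PP^{m-1}_V$.
\end{quote}

Let $I_Z\subseteq S'=k[x_1,\ldots,x_m]$ be the ideal of $Z$. Choose
$e\ge2$ so large that $a=e(n-1)$ satisfies $a\ge4$ and
$a-1\ge\operatorname{reg}I_Z$. Then $J=(I_Z)_{\ge a-1}$ is generated in
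degree $a-1$ and its relations are generated by linear ones \cite{EG}.
Put $d=m+3$ and $S=k[x_1,\ldots,x_d]$, and write $u_1,u_2,u_3$ for the
last three variables. Following \cite{Jel}, let $Q=\sum_{i=1}^dx_iy_i$
and
\[
G=S[y_1,\ldots,y_d]/\fa,\qquad \fa=(J)+(x)^{a+1}+(y)^2+(Q).
\]
Give each $x_i$ weight $2$ and each $y_i$ weight $3$.

Let $Y$ be the span of the $y_i$, and put
\[
A=S/JS,\qquad M=(A\otimes Y)/AQ,
\]
both graded by $x$-degree. Then $G=A_{\le a}\oplus M_{\le a}$. The
sequence $u_1,u_2,u_3$ is regular on $A$. Multiplication by $Q$ is
injective on $A$, $A/(u_1)$ and $A/(u_1,u_2)$, because $u_3$ is one of
its coefficients. Hence $u_1,u_2$ is a regular sequence on $M$.

The next lemma is due to Jelisiejew \cite[Section 3]{Jel}. We include a
proof for our weights.

\begin{lemma}\label{lem:frame}
The algebra $G$ has trivial negative tangents.
\end{lemma}
\begin{proof}
We begin with an observation. Let $E$ be $A$ or $M$, let $\alpha<0$, and
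let $\ell:S_c\to E_{c+\alpha}$ be a linear map with
\begin{equation}\label{eq:ell}
x_i\ell(x_js)=x_j\ell(x_is)\qquad(s\in S_{c-1}).
\end{equation}
Then $\ell=0$. Indeed, iterating \eqref{eq:ell} gives
$u_1^c\ell(s)=s\ell(u_1^c)$ for each monomial $s$ of degree $c$. The
choice $s=u_2^c$ shows that $\ell(u_1^c)\in u_1^cE_\alpha=0$, and then
$\ell(s)=0$ for all $s$.

Now let $\psi:\fa\to G$ have bidegree $(\alpha,\beta)$ with
$2\alpha+3\beta<0$. It vanishes unless $-2\le\beta\le1$.

\smallskip\noindent\emph{Case $\beta=1$, $\alpha\le-2$.}
Here $\psi$ kills $Q$ and $(y)^2$. Its restriction to $S_{a+1}$ satisfies
\eqref{eq:ell} in $M$, since $a+2+\alpha\le a$. So $\psi(S_{a+1})=0$. For
$f\in J_{a-1}$ we get $u_1^2\psi(f)=0$ in degree $a+1+\alpha\le a$, and
hence $\psi(f)=0$.

\smallskip\noindent\emph{Case $\beta=0$, $\alpha\le-1$.}
Here $\psi$ kills $(y)^2$. Subtracting a combination of the
$\partial/\partial x_i$, we may assume that $\psi(Q)=0$. For $s\in S_a$
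we then have $\sum_i\psi(sx_i)y_i=0$ in $M_{a+1+\alpha}$. Thus
$\psi(sx_i)=x_i\ell(s)$ for all $i$, with a unique
$\ell(s)\in A_{a+\alpha}$. The map $\ell$ satisfies \eqref{eq:ell}, both
sides being $\psi(x_ix_js)$. So $\psi(S_{a+1})=0$, and $\psi(J)=0$ as
before.

\smallskip
In the remaining cases $\psi$ kills $J$ and $(x)^{a+1}$. The computations
take place in $x$-degree at most $2$, where $A$ agrees with $S$.

\smallskip\noindent\emph{Case $\beta=-2$, $\alpha\le2$.}
Here $\psi(Q)=0$. For $l\ne j$, the element
$\psi(y_iy_j)y_l-\psi(y_iy_l)y_j$ is a multiple of $Q$ that involves only
two of the $y$'s. It is therefore zero, and so is $\psi(y_iy_j)$.

\smallskip\noindent\emph{Case $\beta=-1$, $\alpha\le1$.}
We use $y_j\psi(Q)=\sum_ix_i\psi(y_iy_j)$. If $\alpha<0$, then
$\psi(y_iy_j)=0$, and so $\psi(Q)=0$. If $\alpha\ge0$, subtract a
derivation $\sum c_i\,\partial/\partial y_i$ with $c_i\in S_\alpha$ to
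make $\psi(Q)=0$. Represent $\psi(y_iy_j)$ by
$h_{ij}=h_{ji}\in S_\alpha\otimes Y$. Then
\[
\sum_ix_ih_{ij}=\mu_jQ\qquad\text{for some }\mu_j\in S_\alpha.
\]
For $\alpha=0$ this gives $h_{ij}=\mu_jy_i$, and symmetry forces
$\mu_j=0$.

For $\alpha=1$ write $h_{ij}=\sum_lx_lh_{lij}$ and
$\mu_j=\sum_l\mu_{lj}x_l$. Comparing coefficients gives
\[
h_{lij}+h_{ilj}=\mu_{lj}y_i+\mu_{ij}y_l.
\]
Add the equations for $(l,i,j)$ and $(l,j,i)$, and subtract the one for
$(i,j,l)$. The result is
\[
2h_{lij}=(\mu_{lj}-\mu_{jl})y_i+(\mu_{li}-\mu_{il})y_j
+(\mu_{ij}+\mu_{ji})y_l.
\]
Since $p$ is odd, we can define a derivation by $\theta(x_i)=0$ and
$\theta(y_j)=\frac12\sum_l(\mu_{lj}-\mu_{jl})x_l$. Then $\theta(Q)=0$,
and $h_{ij}\equiv\theta(y_iy_j)$ modulo $Q$. Hence $\psi$ is the
restriction of $\theta$.
\end{proof}

\begin{lemma}\label{lem:B}
There is a finite local ring $B$ of characteristic $p^n$ with
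$\gr B\cong G$.
\end{lemma}
\begin{proof}
Let $W$ be the ring of Witt vectors of $k$, and put
\[
R=W[x,y]/\bigl((x)^{a+1}+(y)^2+(Q)\bigr),\qquad
\bar R=R/pR,\qquad B_0=R/(p-u_1^e).
\]
The ring $R$ is bigraded and finite free over $W$, because multiplication
by $Q$ is injective modulo $p$. Since $u_1$ is nilpotent, multiplication
by $p-u_1^e$ has determinant $p^{\operatorname{rank}R}$. So $B_0$ has
length $\dim_k\bar R$.

The ideal $(x)^{a-1}R$ is a direct summand of the $W$-module $R$, and it
is killed by $u_1^e$. Its map to $B_0$ therefore factors through
$(x)^{a-1}\bar R$. Let $B$ be the quotient of $B_0$ by the image of
$J\bar R\subseteq(x)^{a-1}\bar R$. The length of $B$ is at least
$\dim_k\bar R-\dim_kJ\bar R=\dim_kG$.

The $x_i$ and $y_i$ generate the maximal ideal of $B$, since $p=u_1^e$.
Each listed generator of $\fa$ has a homogeneous lift that vanishes in
$B$. So $G$ maps onto $\gr B$, and this map is an isomorphism by length.
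Finally, $p^{n-1}=u_1^a\ne0$ and $p^n=u_1^{a+e}=0$ in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $B$ be as in Lemma~\ref{lem:B}. Suppose that $B\cong D/gD$, with $D$
a one-dimensional or Noetherian domain. Since $n\ge2$, we have
$\chr D=0$. Lemmas~\ref{lem:sep} and \ref{lem:frame} and
Proposition~\ref{prop:rigid} give a DVR $V$ of characteristic zero and a
finite free graded $V$-algebra $\mathcal G$ lifting $G$.

The part of $G$ of even weight is $A/(x)^{a+1}$. So the even part
$\mathcal A$ of $\mathcal G$, with its degrees halved, is a free graded
lift of this algebra. A map of finite free $V$-modules that is injective
modulo $g$ has free cokernel. Apply this in each degree at most $a$,
successively, to multiplication by lifts of $u_1,u_2,u_3$ in
$\mathcal A_1$. It follows that $\mathcal A/(u_1,u_2,u_3)$ is a free
graded lift of $S'/(J+(x)^{a+1})$. By Nakayama's lemma it has the form
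$P/\mathcal J$, where $P=V[x_1,\ldots,x_m]$ and $\mathcal J$ is
homogeneous.

The free modules $\mathcal J_{a-1}$ and $\mathcal J_a$ reduce to
$J_{a-1}$ and $J_a$. The multiplication map
$P_1\otimes_V\mathcal J_{a-1}\to\mathcal J_a$ is surjective modulo $g$,
and hence split surjective. So the linear relations among the generators
of $J$ lift to relations among the elements of $\mathcal J_{a-1}$. Since
the linear relations generate all relations, we get a complex
$L_2\to L_1\to P$ of graded free $P$-modules that is exact at $L_1$
modulo $g$ and has cokernel $P/\mathcal J_{a-1}P$.

This cokernel has no $g$-torsion. Indeed, if $gv\in P$ is the image of
$z\in L_1$, then $z\in\operatorname{im}L_2+gL_1$, so $v$ lies in the
image of $L_1$. Therefore $\operatorname{Proj}(P/\mathcal J_{a-1}P)$ is
flat over $V$, and its special fibre is $Z$. This contradicts $(*)$.
\end{proof}

\section{Examples and consequences}

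For Artinian rings, smallness is necessary, and the remaining obstruction
is one of deformation theory. The cardinal estimate below is that of
Kearnes and Oman \cite{KO}. For local $B$ the corollary can also be
deduced from \cite{Lech}, and for reduced $B$ from \cite{ZQ}.

\begin{corollary}
Let $B$ be a nonzero Artinian ring.
\begin{enumerate}[(a)]
\item $B$ is a quotient of an APD by a nonzero finitely generated ideal
if and only if $B$ is small.
\item $B$ is a quotient of an APD by a nonzero principal ideal if and
only if $B$ is small and either contains a field or has the form $T/hT$,
where $T$ is Noetherian and torsion-free over $\ZZ$ and $h$ is a
nonzerodivisor.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $B\cong D/I$ with $D$ an APD and $I\ne0$ finitely generated. Each
maximal ideal $\nn\supseteq I$ is finitely generated. So all primes of
$D_\nn$ are finitely generated, and $D_\nn$ is Noetherian. It embeds in
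its completion, whence $|B|\le|D|\le|D/\nn|^{\aleph_0}$. Thus $B$ is
small. The converse in (a) is Theorem~\ref{thm:main}(d).

Suppose further that $I$ is principal. If $\chr D>0$, then $B$ contains a
field. Otherwise take for $T$ the semilocalization of $D$ at the maximal
ideals containing $I$.

For the converse in (b), Theorem~\ref{thm:main}(c) handles the case where
$B$ contains a field. In the other case, replace $T$ by its $h$-adic
completion, which is flat over it. Then $T$ is a finite product of
complete local rings of dimension one, and $T[1/h]$ is Artinian. Nonzero
integers are nonzerodivisors in $T[1/h]$, hence units. Each residue field
of $T[1/h]$ contains a complete one-dimensional local domain whose
residue field $k_i$ is a residue field of $B$. It therefore has at least
$|k_i|^{\aleph_0}$ elements, and Proposition~\ref{prop:dense} applies.
\end{proof}

\begin{example}
Let $k$ be a field, and let
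$B=k\oplus\bigoplus_{m\ge1}t_mk[t_m]/(t_m^{m+1})$, with zero products
between different summands of the radical. This is the perfect ring with
non-nilpotent radical from \cite[Section 9]{Zhang}. It is small, so it is
a principal quotient of a local APD.
\end{example}

\begin{example}
Parts (a) and (c) of Theorem~\ref{thm:main} cannot be combined. The
finite algebra $G$ of Lemma~\ref{lem:frame} is a principal quotient of an
APD of characteristic $p$. Since $\gr G=G$, the proof of
Theorem~\ref{thm:sharp}(c) shows that it is not a principal quotient of
an APD of characteristic zero.
\end{example}

\begin{example}
The bound $|k|^{\aleph_0}$ is exact for the class of local perfect
$k$-algebras with residue field $k$, but an individual ring may exceed
it. For any field extension $L/k$, the ring $D=k+hL[[h]]$ is an APD, and
$D/hD=k\oplus(L/k)$ has a square-zero radical that can be arbitrarily
large.
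\end{example}

We have not found an intrinsic criterion for a non-Artinian perfect ring
outside Theorem~\ref{thm:main}(c) to be a principal quotient, and
Theorem~\ref{thm:sharp}(c) is proved only for odd $p$. Every finite ring
is a quotient of an APD by a nonzero finitely generated ideal, and one
generator does not always suffice. We do not know whether the number of
generators needed is bounded over all finite rings.

\end{document}
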